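\documentclass{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\cpx}[1]{\|#1\|}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\wid}{\mathrm{wd}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}

\title{Integer complexity: Concentration and the second-order term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cpx{n}$ be the least number of ones from which $n$ can be built by
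additions and multiplications. The published upper and lower bounds on
$\cpx{n}$ for a typical $n$ differ by a multiple of $\log n$.

We study $\cpx{n}$ at the scale $\log\log n$. For all $n$ outside a set of
logarithmic density zero, we show that $\cpx{n}$ is determined to within
$o(\log\log n)$ by the number of binary digits of $n$. We also show that
$\cpx{n}$ exceeds its leading term $\lambda\log_2 n$ by at least $c\log\log n$.
Integer complexity thus has an unbounded, deterministic second-order term, which
dominates its fluctuations. The proofs use the recently announced zero-free
half-plane for the Riemann zeta function.

The method also shows that addition chain length is concentrated at the scale
$\log\log n/\log\log\log n$, which bears on a question of Erd\H{o}s.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{complexity} $\cpx{n}$ of a natural number $n$ counts the ones in a
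shortest expression for $n$ made from $1$, $+$, $\cdot$ and parentheses. For
example, $14=(1+1)((1+1)(1+1+1)+1)$ uses eight ones, and $\cpx{14}=8$. The
subject goes back to Mahler and Popken \cite{MP} and to Guy \cite{Guy}, who
records the bounds
\[ 3\log_3 n\le\cpx{n}\le3\log_2 n,\qquad n>1. \]

The numbers close to the lower bound are well understood. Altman and Zelinsky
\cite{AZ} introduced the \emph{defect} $\cpx{n}-3\log_3 n$. Altman \cite{Alt}
proved that the defects form a well-ordered set, and Altman and Arias de Reyna
\cite{AA} proved that the closure of this set is self-similar. These theorems
control $\cpx{n}$ very precisely, but only on thin sets: the numbers up to $x$
whose defect is below a fixed bound are counted by a power of $\log x$.

Much less is known about the remaining integers. Konyagin and Oganesyan
\cite{KO} recently proved that $\cpx{n}\le(3.237+o(1))\log n$ for all $n$, and
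that
\begin{equation}\label{KOlower}
\cpx{n}>3.06\log_3 n
\end{equation}
outside a set of density zero. Smaller constants in the upper bound are known
outside sets of logarithmic density zero, by work of Shriver \cite{Shriver} and
Amano \cite{Amano}. All these bounds leave an uncertainty of order $\log n$.

\subsection{Concentration and the second-order term}

Write $I_k$ for the set of integers in $[2^k,2^{k+1})$, and $\mu(k)$ for the
lower median of $\cpx{n}$ on $I_k$. Call $\sum_{n\in S}1/n$ the \emph{mass} of a
set $S$. A set has \emph{logarithmic density zero} if its part up to $X$ has
mass $o(\log X)$.

The cost of writing a random $n$ digit by digit in a fixed base is essentially a
sum of independent terms, and so fluctuates on the scale $\sqrt{\log n}$. Our
first theorem says that the optimal cost fluctuates exponentially less.

\begin{thm}[Concentration theorem]\label{conc}
As $K\to\infty$,
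\[ \frac1K\sum_{k=1}^K\frac1{2^k}\sum_{n\in I_k}\bigl|\cpx{n}-\mu(k)\bigr|
=o(\log K). \]
Hence, for every $\eps>0$,
\[ \bigl|\cpx{n}-\mu(\lfloor\log_2 n\rfloor)\bigr|\le\eps\log\log n \]
for all $n$ outside a set of logarithmic density zero.
\end{thm}

As a preliminary step we show that $\mu(k)/k$ has a limit $\lambda$
(Proposition~\ref{limit}). Given Theorem~\ref{conc}, one might expect
$\lambda\log_2 n$ to approximate $\cpx{n}$ with the same precision. It does not.

\begin{thm}[Second-order theorem]\label{second}
There is a constant $c>0$ such that the set of $n\in[3,X]$ satisfying
\[ \cpx{n}\le\lambda\log_2 n+c\log\log n \]
has mass $O((\log X)^{1-c})$.
\end{thm}

The two theorems combine as follows.

\begin{cor}\label{both}
Put $\gamma(k)=\mu(k)-\lambda k$, so that $\gamma(k)=o(k)$. There is a constant
$c'>0$ such that, as $n\to\infty$ outside a set of logarithmic density zero, and
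with $k=\lfloor\log_2 n\rfloor$,
\[ \cpx{n}=\lambda\log_2 n+\gamma(k)+o(\log\log n),
\qquad \gamma(k)\ge c'\log\log n. \]
\end{cor}

We should be plain about the limits of these results. They concern logarithmic
density, and we cannot exclude a sparse set of exceptional blocks $I_k$. We
expect that $\gamma(k)$ has order exactly $\log k$ and that the fluctuations are
bounded, but we prove neither statement. Nothing here bears on whether
$\cpx{2^a}=2a$. Finally, all our theorems rest on the zero-free half-plane for
$\zeta(s)$ proved in the 2026 preprint \cite{QRH}, which is stated below as
Theorem~\ref{qrh}.

\subsection{The method: Covering by affine images}

The main tool is a covering theorem (Theorem~\ref{cover}). Given any dense
subset $A$ of $I_k$, it writes nearly every element of a slightly later block as
$pqa+r$, where $a\in A$ and $p,q,r$ are bounded by powers of $k$. Take $A$ to
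consist of the cheapest elements of $I_k$. Then nearly all of the later block is
almost as cheap as they are. A wide distribution therefore forces the lower
quantiles to grow more slowly than usual. Their total growth is known, so wide
distributions are rare.

This last step adapts the tightness argument of Dekking and Host \cite{DH} for
branching random walks. Dividing by a variable auxiliary number in order to
reach a typical integer is an idea used in \cite{KO}. The short factor $p$,
which lets us keep $r$ much smaller than $q$, is a device of Matom\"aki and
Radziwi\l\l{} \cite{MR}.

For Theorem~\ref{second}, suppose that many numbers $q$ of many different sizes
had complexity close to $\lambda\log_2 q$. The freedom to choose the size of $q$
gives a surplus of products. We spend this surplus on inserting powers of $3$,
which cost less than $\lambda$ per bit. After a bounded number of repetitions
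there are too many cheap numbers. A similar use of the freedom in concatenation
appears in Madras's work on lattice trees \cite{Madras}. The conclusion
resembles Bramson's logarithmic correction \cite{Bramson}.

\subsection{Applications and variants}

The proof of Theorem~\ref{conc} uses only that $\cpx{\cdot}$ is subadditive
under sums and products. It therefore applies unchanged if subtraction or
exponentiation is allowed. So does the following estimate, which permits much
smaller exceptional sets.

\begin{thm}[Tail theorem]\label{tail}
Let $K\ge2$ and $0<\eta\le1/2$. For each $k\le K$ there is an interval of length
$w_k$ that contains $\mu(k)$, and contains $\cpx{n}$ for all but at most
$2\eta2^k$ of the $n\in I_k$, such that
\[ \frac1K\sum_{k=1}^Kw_k\ll\log(K/\eta) \]
with an absolute implied constant.
\end{thm}

For example, take $\eta=K^{-2}$ and $t\ge1$. For all but $O(K/t)$ values
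$k\le K$, all but a proportion $O(1/K)$ of the \emph{primes} in $I_k$ then have
complexity within $t\log K$ of $\mu(k)$. An analogue of Theorem~\ref{conc} for
addition chains is given in Appendix~\ref{chains}.

\subsection{Structure of the paper}

Section~\ref{prelim} sets up quantiles and states the analytic results that we
quote. The covering theorem is proved in Section~\ref{seccover}.
Section~\ref{secconc} deduces Theorems~\ref{conc} and~\ref{tail}, and
Section~\ref{secsecond} proves Theorem~\ref{second} and Corollary~\ref{both}.

\section{Preliminaries}\label{prelim}

We write $\log$ for the natural logarithm, $\tau$ for the divisor function and
$\Lambda$ for the von Mangoldt function. The \emph{density} of $A\subseteq I_k$
is $|A|/2^k$.

\subsection{Cost functions and their quantiles}

\begin{defn}
Let $F:\N\to[0,\infty)$ and $0<\eta\le1/2$. We let $\lo_\eta(k)$ be the least
$u$ for which $\{n\in I_k:F(n)\le u\}$ has density at least $\eta$. We let
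$\hi_\eta(k)$ be the least $u$ for which $\{n\in I_k:F(n)>u\}$ has density at
most $\eta$. The \emph{width} and the \emph{median} are
\[ \wid_\eta(k)=\hi_\eta(k)-\lo_\eta(k),\qquad
\mu(k)=\lo_{1/2}(k)=\hi_{1/2}(k). \]
\end{defn}

The interval $[\lo_\eta(k),\hi_\eta(k)]$ contains $\mu(k)$, and it contains
$F(n)$ for all $n\in I_k$ outside a set of density at most $2\eta$.

The following is our form of the Dekking--Host argument.

\begin{lem}\label{telescope}
Let $d,K\ge1$ be integers, and suppose that $\hi_\eta(k+d)\le\lo_\eta(k)+s$ for
$1\le k\le K$. Then
\[ \sum_{k=1}^K\wid_\eta(k)\le sK+\sum_{k=1}^d\hi_\eta(k)
-\sum_{k=K+1}^{K+d}\lo_\eta(k). \]
\end{lem}

\begin{proof}
The hypothesis gives $\wid_\eta(k+d)\le s+\lo_\eta(k)-\lo_\eta(k+d)$. Sum this
over $1\le k\le K$, add $\sum_{k=1}^d\wid_\eta(k)$ to both sides, and use that
widths are nonnegative.
\end{proof}

\begin{defn}
A \emph{cost function} is a function $F:\N\to[0,\infty)$ with $F(1)\le1$ such
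that $F(a+b)\le F(a)+F(b)$ and $F(ab)\le F(a)+F(b)$ for all $a,b$.
\end{defn}

Integer complexity is the largest cost function. So every cost function
satisfies $F(n)\le3j$ whenever $j\ge1$ and $n\le2^j$. Since $F(2n)$ and
$F(2n+1)$ are at most $F(n)+3$, it also satisfies
\begin{equation}\label{double}
\mu(k+1)\le\mu(k)+3.
\end{equation}

\subsection{Some analytic preliminaries}

\begin{thm}[{\cite[Theorem~1.1]{QRH}}]\label{qrh}
The Riemann zeta function has no zero with real part greater than $7/8$.
\end{thm}

We use this only in the next lemma. Any fixed zero-free half-plane would serve,
after a change of numerical constants. Fix a smooth function $w:\R\to[0,1]$ that
is supported in $[1/16,4]$ and equals $1$ on $[1/8,2]$.

\begin{lem}\label{primes}
Uniformly for $Q\ge2$ and $t\in\R$,
\[ \sum_q\frac{\Lambda(q)w(q/Q)}{q^{1+it}}
=\int_0^\infty\frac{w(y/Q)}{y^{1+it}}\,dy+O\bigl(Q^{-1/8}\log(2+|t|)\bigr). \]
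\end{lem}

\begin{proof}
The Mellin transform $\tilde w(s)=\int w(y)y^{s-1}dy$ is entire and decays
rapidly in vertical strips. The sum equals
\[ \frac1{2\pi i}\int_{\Re s=2}-\frac{\zeta'}{\zeta}(s)\,
\tilde w(s-1-it)\,Q^{s-1-it}\,ds. \]
Move the contour to $\Re s=-1/2$, where $\zeta'/\zeta(s)\ll\log(2+|s|)$. The new
integral is $O(Q^{-3/2}\log(2+|t|))$, and the pole at $1$ gives the main term.
There are $O(\log(2+|u|))$ zeros $\varrho$ with $|\Im\varrho-u|\le1$. By
Theorem~\ref{qrh}, the zeros therefore contribute
\[ \ll Q^{-1/8}\sum_\varrho(1+|\Im\varrho-t|)^{-2}\ll Q^{-1/8}\log(2+|t|).
\qedhere \]
\end{proof}

Applying the mean value theorem for Dirichlet polynomials
\cite[Theorem~9.1]{IK} on consecutive intervals of length $1/\Delta$ gives, for
every $\Delta>0$,
\begin{equation}\label{mvt}
\int_\R\Bigl|\sum_{n\le N}c_nn^{-it}\Bigr|^2\frac{dt}{(1+\Delta|t|)^2}
\ll(\Delta^{-1}+N)\sum_{n\le N}|c_n|^2.
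\end{equation}

We also need the following case of Shiu's theorem.

\begin{thm}[{\cite[Theorem~1]{Shiu}}]\label{shiu}
Let $f$ be multiplicative, with $0\le f\le2$ on prime powers. If $x\ge2$,
$m\le\sqrt x$ and $\gcd(b,m)=1$, then
\[ \sum_{\substack{n\le x\\ n\equiv b\ (m)}}f(n)
\ll\frac{x}{\varphi(m)\log x}\exp\Bigl(\sum_{p\le x}\frac{f(p)}p\Bigr), \]
with an absolute implied constant. The last sum is over primes.
\end{thm}

\section{The covering theorem}\label{seccover}

\begin{thm}[Covering theorem]\label{cover}
Fix an integer $m\ge1$ and a real number $0<\kappa\le1/16$. Let $h$ be an
integer that is sufficiently large in terms of $m$ and $\kappa$, and put
\[ P=2^h,\qquad Q=P^m. \]
Let $1\le k\le Q^{1/16}$ and $k'=k+(m+1)h$. Suppose that $A\subseteq I_k$ and
$B\subseteq I_{k'}$ have densities at least $P^{-\kappa/2}$, and that
$E\subseteq\N$ has at most $Q^{1-\kappa}$ elements. Then the equation
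\[ b=pqa+r \]
has a solution in integers with $a\in A$, $b\in B$ and
\begin{equation}\label{ranges}
p\in I_h,\qquad q\in[Q/16,4Q]\setminus E,\qquad 1\le r<P.
\end{equation}
\end{thm}

\begin{proof}
Implied constants may depend on $m$ and $\kappa$. The notation $o(1)$ refers to
$h\to\infty$ and is uniform in $k,A,B,E$. Put $\eta=P^{-\kappa/2}$ and
$\Delta=1/(2^{k+1}Q)$. Fix a smooth $\phi\ge0$ supported in $(0,1)$ with
integral $1$, and consider
\[ S=\frac1{|A||B|P}\sum_{a\in A}\sum_{b\in B}\sum_{p\in I_h}\sum_{q\notin E}
\frac{\Lambda(q)w(q/Q)}{q}\cdot
\frac1\Delta\,\phi\Bigl(\frac1\Delta\log\frac b{pqa}\Bigr). \]
A nonzero term has $0<b-pqa<b\Delta<P$. So it suffices to show that $S\ne0$.

\emph{The main term.} Define
\[ \cA(t)=\frac1{|A|}\sum_{a\in A}a^{-it},\qquad
\cB(t)=\frac1{|B|}\sum_{b\in B}b^{-it},\qquad
\cP(t)=\frac1P\sum_{p\in I_h}p^{-it}, \]
\[ \cQ(t)=\sum_{q\notin E}\frac{\Lambda(q)w(q/Q)}{q^{1+it}},\qquad
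\cQ_0(t)=\int_0^\infty\frac{w(y/Q)}{y^{1+it}}\,dy. \]
With $\hat\phi(t)=\int\phi(u)e^{-itu}du$, Fourier inversion gives
\[ S=\frac1{2\pi}\int_\R\hat\phi(\Delta t)\,\overline{\cB(t)}\cA(t)\cP(t)\cQ(t)\,dt. \]
If $\cQ$ is replaced by $\cQ_0$, the right side becomes the average over $a,b,p$
of
\[ \int_0^\infty w(y/Q)\,\frac1\Delta\,
\phi\Bigl(\frac1\Delta\log\frac b{pya}\Bigr)\frac{dy}y
=\int_0^1\phi(u)\,w\Bigl(\frac{be^{-\Delta u}}{paQ}\Bigr)du. \]
This equals $1$, because $1/4<b/(paQ)<2$ and $1/2\le e^{-\Delta u}\le1$. Set
\[ \cR(t)=\frac{\cQ(t)-\cQ_0(t)}{1+\Delta|t|},\qquad
d\nu=\frac{dt}{(1+\Delta|t|)^2}. \]
Since $\hat\phi(t)\ll(1+|t|)^{-3}$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{err}
|S-1|^2\ll\int|\cB|^2\,d\nu\cdot\int|\cA\cP\cR|^2\,d\nu.
\end{equation}

\emph{A pointwise bound.} We have
$\log(2+|t|)\ll k(\log Q)(1+\Delta|t|)$, and $kQ^{-1/8}\le Q^{-\kappa}$.
Omitting the terms with $q\in E$ changes the sum in Lemma~\ref{primes} by
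$O(Q^{-\kappa}\log Q)$. Hence
\begin{equation}\label{sup}
\sup_t|\cR(t)|\le Q^{-\kappa+o(1)}.
\end{equation}

\emph{Mean values.} Since $\Delta^{-1}\le2^{k'}$, the bound \eqref{mvt} gives
$\int|\cB|^2d\nu\ll\eta^{-1}$.

Next let $M=2^{m+2}Q$, and let $D(t)=\sum_{d\le M}c_dd^{-it}$ be any Dirichlet
polynomial with $|c_d|\le Q^{-1+o(1)}$. The product $\cA D$ has length at most
$N=2^{k+1}M$, and $N\ge\Delta^{-1}$. Its $n$th coefficient is at most
$Q^{-1+o(1)}|A|^{-1}\#\{d\le M:d\mid n\}$ in absolute value. Also
\[ \sum_{n\le N}\#\{d\le M:d\mid n\}^2
\le N\sum_{d,d'\le M}\frac1{\operatorname{lcm}(d,d')}\le N(1+\log M)^3. \]
So \eqref{mvt} gives
\[ \int|\cA D|^2\,d\nu\le\frac{N^2Q^{o(1)}}{Q^2|A|^2}\le\eta^{-2}Q^{o(1)}. \]
This applies to $D=\cQ$ and, by the divisor bound, to $D=\cP^m$. Moreover
$|\cA|\le1$, and $\int|\cQ_0|^2dt\ll1$ by Plancherel's theorem. Therefore
\[ \int|\cA|^2|\cP|^{2m}\,d\nu\le\eta^{-2}Q^{o(1)},\qquad
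\int|\cA|^2|\cR|^2\,d\nu\le\eta^{-2}Q^{o(1)}. \]

\emph{Conclusion.} H\"older's inequality for the measure $|\cA|^2d\nu$, together
with \eqref{sup}, yields
\begin{align*}
\int|\cA\cP\cR|^2\,d\nu
&\le\sup|\cR|^{2/m}\Bigl(\int|\cA|^2|\cP|^{2m}\,d\nu\Bigr)^{1/m}
\Bigl(\int|\cA|^2|\cR|^2\,d\nu\Bigr)^{1-1/m}\\
&\le\eta^{-2}P^{-2\kappa+o(1)}.
\end{align*}
Now \eqref{err} gives
$|S-1|^2\le\eta^{-3}P^{-2\kappa+o(1)}=P^{-\kappa/2+o(1)}$. Thus $S\ne0$ when $h$
is large.
\end{proof}

\begin{cor}\label{transfer}
Let $m,\kappa,h,k,k',E$ be as in Theorem~\ref{cover}, and let
$P^{-\kappa/2}\le\eta\le1/2$. Suppose that $F:\N\to[0,\infty)$ satisfies
$F(pqa+r)\le F(a)+s$ for all $a\in I_k$ and all $p,q,r$ as in \eqref{ranges}.
Then $\hi_\eta(k')\le\lo_\eta(k)+s$.
\end{cor}

\begin{proof}
Take $A=\{a\in I_k:F(a)\le\lo_\eta(k)\}$ and
$B=\{b\in I_{k'}:F(b)>\lo_\eta(k)+s\}$. The equation of Theorem~\ref{cover} has
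no solution, so $B$ has density less than $\eta$.
\end{proof}

\section{Proving the concentration theorem}\label{secconc}

In this section $F$ is any cost function. Implied constants are absolute unless
we say otherwise.

\begin{prop}\label{step}
There is an absolute constant $h_1$ such that
\[ \hi_\eta(k+2h)\le\lo_\eta(k)+10h \]
whenever $h\ge h_1$, $1\le k\le2^{h/16}$ and $2^{-h/32}\le\eta\le1/2$.
\end{prop}

\begin{proof}
Apply Corollary~\ref{transfer} with $m=1$, $\kappa=1/16$ and $E=\emptyset$. For
$h\ge9$ we have $F(p)+F(q)+F(r)\le3(h+1)+3(h+2)+3h\le10h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tail}]
Take $w_k=\wid_\eta(k)$ and $h=\max(h_1,\lceil32\log_2(K/\eta)\rceil)$. By
Proposition~\ref{step} and Lemma~\ref{telescope},
$\sum_{k\le K}w_k\le10hK+O(h^2)$. This suffices if $h\le K$. If $h>K$, use the
trivial bound $w_k\le3(K+1)$.
\end{proof}

\subsection{The growth of the median}

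To replace $O(\log K)$ by $o(\log K)$, we must know that small multipliers cost
the same per bit as large numbers do. We obtain this from approximate
subadditivity, in the manner of de Bruijn and Erd\H{o}s \cite{dBE}.

\begin{lem}\label{subadd}
Let $k,k'\ge1$, and let $n=k+k'$ exceed a suitable absolute constant. For every
integer $d\ge300\log_2 n$,
\[ \mu(k+k'+d)\le\mu(k)+\mu(k')+5d. \]
\end{lem}

\begin{proof}
Let $A\subseteq I_k$ and $A'\subseteq I_{k'}$ be the sets on which $F$ is at
most its median. The Cauchy--Schwarz inequality gives
\[ |AA'|\ge\frac{(|A||A'|)^2}{\sum_{x<2^{n+2}}\tau(x)^2}\gg\frac{2^n}{n^3}. \]
So with $\eta=n^{-4}$ we have $\lo_\eta(n+i)\le\mu(k)+\mu(k')$ for some
$i\in\{0,1\}$. Put $h=\lfloor(d-1)/2\rfloor$, which is at least $128\log_2 n$.
Proposition~\ref{step} and \eqref{double} give
\[ \mu(n+d)\le\mu(k)+\mu(k')+10h+3(d-2h), \]
and $10h+3(d-2h)\le5d$.
\end{proof}

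\begin{prop}\label{limit}
We have:
\begin{enumerate}
\item The limit $\lambda=\lim_{k\to\infty}\mu(k)/k$ exists and lies in $[0,3]$.
\item For $k\ge2$ and $0<\eta\le1/2$,
$\lo_\eta(k)\ge\lambda k-O(\log(k/\eta))$.
\item Fix $0<\kappa\le1/700$. For large $k$, at most $2^{(1-2\kappa)k}$ of the
$n\in I_k$ have $F(n)>(\lambda+700\kappa)k$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), let $\lambda$ be the lower limit and fix $\eps>0$. Choose a large $j$
with $\mu(j)\le(\lambda+\eps)j$, and put $d=\lceil900\log_2 j\rceil$. By
Lemma~\ref{subadd} and induction,
\[ \mu(j+i(j+d))\le(i+1)\mu(j)+5id\qquad\text{whenever }j+i(j+d)\le j^3. \]
With \eqref{double}, this shows that for $j^2\le k\le j^3$,
\[ \mu(k)\le(\lambda+\eps)k+5dk/j+3(j+d)\le(\lambda+2\eps)k. \]

Let $M_s$ be the maximum of $\mu(k)/k$ over $j^2\le k\le2^sj^3$. Given
$2^sj^3<k\le2^{s+1}j^3$, write $k=2k_1+d'$ with
$0\le d'-300\log_2 k<2$. Then $j^2\le k_1\le2^sj^3$, and Lemma~\ref{subadd}
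gives $\mu(k)\le M_sk+O(\log k)$. Hence
\[ M_{s+1}\le M_s+O\Bigl(\frac{s+\log j}{2^sj^3}\Bigr). \]
If $j$ is large, it follows that $M_s\le\lambda+3\eps$ for all $s$. This proves
(1).

For (2), take a large $k$ and define $k_0=k$ and
$k_{s+1}=2k_s+\lceil300\log_2(2k_s)\rceil$. By Lemma~\ref{subadd},
\[ \frac{\mu(k_{s+1})}{k_{s+1}}\le\frac{\mu(k_s)}{k_s}
+O\Bigl(\frac{\log k_s}{k_s}\Bigr). \]
Summing over $s$ gives $\mu(k)\ge\lambda k-O(\log k)$, and this is trivial for
bounded $k\ge2$. Now Proposition~\ref{step}, with
$h=\max(h_1,\lceil32\log_2(k/\eta)\rceil)$, gives
\[ \lo_\eta(k)\ge\mu(k+2h)-10h\ge\lambda k-O(h). \]

For (3), put $\eta=2^{-2\kappa k}$ and $h=\lceil64\kappa k\rceil$.
Proposition~\ref{step} and part (1) give
\[ \hi_\eta(k)\le\mu(k-2h)+10h\le(\lambda+640\kappa+o(1))k. \qedhere \]
\end{proof}

\subsection{From the covering theorem to Theorem~\ref{conc}}

\begin{prop}\label{sharp}
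For each fixed $0<\eta\le1/2$,
$\sum_{k=1}^K\wid_\eta(k)=o(K\log K)$.
\end{prop}

\begin{proof}
Fix $0<\eps<1$, and let $m=\lceil1/\eps\rceil$ and $\kappa=\eps/700$. For large
$K$ put
\[ h=\Bigl\lceil\frac{16}m\log_2 K\Bigr\rceil,\qquad Q=2^{mh},\qquad d=(m+1)h. \]
Then $K\le Q^{1/16}$, $h\le\eps d$ and $d\le33\log_2 K$.

Let $E$ be the set of $q\in[Q/16,4Q]$ with $F(q)>(\lambda+\eps)(mh+2)$. By
Proposition~\ref{limit}(3), we have $|E|\ll Q^{1-2\kappa}$, so
$|E|\le Q^{1-\kappa}$ for large $K$. For $p,q,r$ as in \eqref{ranges},
\[ F(p)+F(q)+F(r)\le3(h+1)+(\lambda+\eps)(mh+2)+3h\le(\lambda+8\eps)d. \]
Corollary~\ref{transfer} now gives
\[ \hi_\eta(k+d)\le\lo_\eta(k)+(\lambda+8\eps)d,\qquad1\le k\le K. \]
Apply Lemma~\ref{telescope}, and bound its last sum by
Proposition~\ref{limit}(2). The terms $\lambda dK$ cancel, leaving
\[ \sum_{k=1}^K\wid_\eta(k)\le8\eps dK+O_\eta((\log K)^2). \]
Since $d\le33\log_2 K$ and $\eps$ is arbitrary, the proposition follows.
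\end{proof}

\begin{proof}[Proof of Theorem~\ref{conc}]
Let $D(k)$ be the mean of $|F(n)-\mu(k)|$ on $I_k$. Fix $0<\eta\le1/2$. For
$K\ge1/\eta$ and $k\le K$,
\[ D(k)\le\wid_\eta(k)+2\eta\,\wid_{1/K}(k)+\frac2K\cdot3(K+1). \]
By Proposition~\ref{sharp} and Theorem~\ref{tail}, the average of $D(k)$ over
$k\le K$ is at most $o(\log K)+O(\eta\log K)$. Letting $\eta\to0$ proves the
first assertion.

For the second, note that $\log\log n\gg\log K$ on the blocks with $k>\sqrt K$.
By Markov's inequality, the exceptional $n<2^{K+1}$ therefore have mass
\[ \ll\sqrt K+\frac1{\eps\log K}\sum_{k\le K}D(k)=o(K). \qedhere \]
\end{proof}

\section{The second-order term}\label{secsecond}

We now return to $F=\cpx{\cdot}$. By analogy with the defect, define the
\emph{excess} of $n$ to be
\[ \ex(n)=\cpx{n}-\lambda\log_2 n. \]
By \eqref{KOlower} we have $\lambda\log_2 3\ge3.06$. Hence
\begin{equation}\label{exrules}
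\ex(ab)\le\ex(a)+\ex(b),\qquad \ex(3^iy+1)\le\ex(y)+1-0.06\,i.
\end{equation}

We shall iterate the map $y\mapsto q(3^iy+1)$, and we must show that it loses
almost no mass. A product of two typical numbers has twice the usual number of
prime factors, so products lie in a thin set. The point of the next subsection
is that this loss occurs only once, however often the map is applied.

\subsection{Rich sets}

Let $L$ be a large parameter and $C$ a fixed constant. Here $o(1)$ refers to
$L\to\infty$; it may depend on the fixed constants but is otherwise uniform. Put
\[ z=\exp\bigl(L/(\log L)^2\bigr),\qquad \xi=2\log2=1.386\ldots. \]
Let $\omega_M(n)$ count the primes $p\le z$ that divide $n$ but not $M$, and
write $\omega=\omega_1$. Thus $\omega(Mn)=\omega(M)+\omega_M(n)$.

\begin{lem}\label{sums}
Let $1/2\le t\le2$. For $j\in\{0,1,2\}$,
\begin{equation}\label{euler}
\sum_{n\le e^{CL}}\frac{\tau(n)^jt^{\omega(n)}}n\le L^{2^jt+o(1)}.
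\end{equation}
If $m,M\le e^{CL}$ and $\gcd(b,m)=1$, then
\begin{equation}\label{prog}
\sum_{\substack{m^2\le n\le e^{CL}\\ n\equiv b\ (m)}}
\frac{t^{\omega_M(n)}}n\le\frac{L^{t+o(1)}}m.
\end{equation}
\end{lem}

\begin{proof}
The sum of $1/p$ over the primes that divide $M$ or lie in $(z,2e^{CL}]$ is
$O(\log\log L)$. So \eqref{euler} follows by bounding the sum by its Euler
product and using Mertens' estimate. For \eqref{prog}, note that
$\varphi(m)\gg m/\log L$. By Theorem~\ref{shiu}, the terms with
$2^{l-1}<n\le2^l$ contribute at most $l^{t-1}L^{o(1)}/m$. Now sum over
$1\le l\ll L$; the term $n=1$, if present, is harmless.
\end{proof}

\begin{defn}
A finite set $Y$ of integers $y\ge e^{20L}$ is \emph{$\eps$-rich} if it has mass
at least $L^{2-\xi-\eps}$ and every $y\in Y$ has $\omega(y)\ge(2-\eps)\log L$.
\end{defn}

Let $T=3^i$ be the power of $3$ with $L^{1/2}/3<T\le L^{1/2}$.

\begin{prop}\label{rich}
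For every $0<\rho<1/2$ there is an $\eps\in(0,\rho)$ such that the following
holds for each fixed $C$ and all large $L$. Let $G\subseteq[e^L,e^{2L}]$ have
mass at least $L^{1-\eps}$. Suppose that either
\begin{enumerate}
\item $U\subseteq[e^{20L},e^{CL}]$ has mass at least $L^{1-\eps}$, or
\item $U=TY+1$, where $Y\subseteq[e^{20L},e^{CL}]$ is $\eps$-rich.
\end{enumerate}
Then the product set $GU$ lies in $[e^{20L},e^{(C+3)L}]$ and contains a
$2\rho$-rich set.
\end{prop}

\begin{proof}
The inclusion is clear. We use Lemma~\ref{sums} with $C+4$ in place of $C$. Put
\[ \sigma=\min_\pm\bigl((2\pm\rho)\log(1\pm\rho/2)\mp\rho\bigr)>0,\qquad
\eps=\min(\sigma/4,\rho/7). \]
Let $R(n)$ be the number of ways to write $n=qu$ with $q\in G$ and $u\in U$. Set
$\Theta=1$ in case (1) and $\Theta=L^{1-\xi}/T$ in case (2). We claim that
\begin{align}
\sum_nR(n)/n&\gg\Theta L^{2-2\eps},\label{mA}\\
\sum_nR(n)t^{\omega(n)}/n&\le\Theta L^{2t+\eps+o(1)}
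\qquad(1/2\le t\le2),\label{mB}\\
\sum_nR(n)^22^{-\omega(n)}/n&\le\Theta^2L^{2+2\eps+o(1)}.\label{mC}
\end{align}

Assume these for the moment. Let $Z$ be the set of $n\in GU$ with
$|\omega(n)-2\log L|\le\rho\log L$. By \eqref{mB} with $t=1\pm\rho/2$, the $n$
outside $Z$ contribute at most $\Theta L^{2-\sigma+\eps+o(1)}$ to \eqref{mA}.
This is negligible, as $\sigma>3\eps$. On $Z$ we have
$2^{\omega(n)}\le L^{\xi+\rho}$. So by \eqref{mC} and the Cauchy--Schwarz
inequality,
\[ \sum_{n\in Z}\frac1n
\ge\frac{\bigl(\sum_{n\in Z}R(n)/n\bigr)^2}{\sum_{n\in Z}R(n)^2/n}
\ge L^{2-\xi-\rho-6\eps-o(1)}\ge L^{2-\xi-2\rho}. \]
Thus $Z$ is $2\rho$-rich.

The left side of \eqref{mA} is the product of the masses of $G$ and $U$, so
\eqref{mA} holds in both cases. In case (1), \eqref{mB} and \eqref{mC} follow
from $R\le\tau$ and \eqref{euler}. It remains to prove them in case (2).

\emph{A majorant for $U$.} Each $y\in Y$ has at least
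$\lfloor(2-\eps)\log L\rfloor$ distinct prime factors up to $z$. A product of
that many of them is at most $z^{2\log L}\le e^L$. So $y$ has at least
$\frac12L^{\xi-\eps}$ divisors up to $e^L$. Consequently every $u\in U$
satisfies
\begin{equation}\label{major}
1\le2L^{\eps-\xi}\,\#\{d\le e^L:u\equiv1\pmod{Td}\}.
\end{equation}

\emph{Proof of \eqref{mB}.} Write $\omega(qu)=\omega(q)+\omega_q(u)$ and insert
\eqref{major}. Since $u\ge e^{20L}\ge(Td)^2$, Lemma~\ref{sums} bounds the left
side of \eqref{mB} by
\[ 2L^{\eps-\xi}\sum_{q\le e^{2L}}\frac{t^{\omega(q)}}q
\sum_{d\le e^L}\frac{L^{t+o(1)}}{Td}
\le\frac{L^{\eps-\xi+2t+1+o(1)}}T=\Theta L^{2t+\eps+o(1)}. \]

\emph{Proof of \eqref{mC}.} The left side is a sum over solutions of
$n=qu=q'u'$. By \eqref{mB} with $t=1/2$, the solutions with $q=q'$ contribute at
most $\Theta L^{1+\eps+o(1)}$. This is acceptable, because
$\Theta L=L^{2-\xi}/T\ge1$.

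For the other solutions put $g=\gcd(q,q')$. Then
\[ q=ga,\quad q'=ga',\quad u=a'v,\quad u'=av,\quad n=gaa'v, \]
where $a\ne a'$, the numbers $g,a,a'$ are at most $e^{2L}$, and $v\ge e^{18L}$.
Insert \eqref{major} for both $u$ and $u'$, with divisors $d$ and $d'$. The
congruences
\[ a'v\equiv1\pmod{Td},\qquad av\equiv1\pmod{Td'} \]
confine $v$ to a single reduced class modulo $T\operatorname{lcm}(d,d')$, and
the square of this modulus is less than $e^{18L}$. They are soluble only if
$3\nmid aa'$ and $a\equiv a'$ modulo $T\gcd(d,d')$.

We sum in three stages. First, by \eqref{prog} with $M=gaa'$,
\[ \sum_v\frac{2^{-\omega(n)}}n\le\frac{2^{-\omega(gaa')}}{gaa'}\cdot
\frac{L^{1/2+o(1)}}{T\operatorname{lcm}(d,d')}. \]
Second, since $0<|a-a'|\le e^{2L}$,
\[ \sum_{\substack{d,d'\le e^L\\ \gcd(d,d')\mid a-a'}}
\frac1{\operatorname{lcm}(d,d')}
\le(1+L)^2\sum_{f\mid a-a'}\frac1f\le L^{2+o(1)}. \]
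Third, we claim that
\[ \sum_{\substack{g,a,a'\le e^{2L}\\ a\equiv a'\ (T),\ 3\nmid aa'}}
\frac{2^{-\omega(gaa')}}{gaa'}\le\frac{L^{3/2+o(1)}}T. \]
By symmetry we may assume $a\ge a'$. For the terms with $a\ge T^2$, write
$\omega(gaa')=\omega(g)+\omega_g(a')+\omega_{ga'}(a)$. Apply \eqref{prog} to $a$
with modulus $T$, and then to $a'$ and $g$ with modulus $1$. This gives the
stated bound. The terms with $a<T^2$ contribute at most
$(1+2\log T)^2L^{1/2+o(1)}$, which is smaller.

Multiplying these bounds together, the solutions with $q\ne q'$ contribute at
most
\[ L^{2\eps-2\xi}\cdot\frac{L^{1/2}}T\cdot L^2\cdot\frac{L^{3/2}}T\cdot L^{o(1)}
=\Theta^2L^{2+2\eps+o(1)}. \qedhere \]
\end{proof}

\subsection{From Proposition~\ref{rich} to Theorem~\ref{second}}

\begin{prop}\label{few}
There is a $\delta>0$ such that, for all large $L$, the set
\[ G=\{q\in[e^L,e^{2L}]:\ex(q)\le\delta\log L\} \]
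has mass less than $L^{1-\delta}$.
\end{prop}

\begin{proof}
We shall choose $\delta\le10^{-3}$ below. Suppose that $G$ has mass at least
$L^{1-\delta}$ for some $L$ that is large in terms of $\delta$.

\emph{A starting set.} The set $G$ meets only blocks $I_k$ with $L\le k\le3L$.
The mass of $G\cap I_k$ is at most its density, which is at most $1$. So $G$ has
density at least $1/L$ in $I_k$ for $\gg L^{1-\delta}$ values of $k$. For these
$k$ we have $\lo_{1/L}(k)\le\lambda k+O(\log L)$. Proposition~\ref{step}, with
$h=\lceil40\log_2 L\rceil$, then gives
\[ \mu(k+2h)\le\lambda(k+2h)+O(\log L). \]
Fix one such value $k_*$. Apply Lemma~\ref{subadd} thirty times, each time with
second index $k_*+2h$ and with $d=\lceil400\log_2 L\rceil$. We obtain
$\gg L^{1-\delta}$ distinct indices $l\in[30L,100L]$ with
$\mu(l)\le\lambda l+O(\log L)$.

Let $U$ consist of the $u$ in these blocks $I_l$ with $\cpx{u}\le\mu(l)$. Then
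$U\subseteq[e^{20L},e^{100L}]$, the mass of $U$ is at least $L^{1-2\delta}$, and
\[ \ex(u)\le K_1\log L\qquad(u\in U). \]
Here $K_1$ is an absolute constant, independent of $\delta$.

\emph{Choice of parameters.} By Proposition~\ref{limit}(2) there is an absolute
constant $K_2$ such that
\begin{equation}\label{floor}
\lo_{k^{-2}}(k)\ge\lambda k-K_2\log k\qquad(k\ge2).
\end{equation}
Fix an integer $J>40(K_1+K_2+2)$, and put $\eps_J=1/2$. For $j=J,J-1,\ldots,0$,
let $\eps_{j-1}<\eps_j$ be the number that Proposition~\ref{rich} provides for
$\rho=\eps_j/2$. Finally, take $\delta=\min(\eps_{-1}/2,10^{-3})$.

\emph{Iteration.} Case (1) of Proposition~\ref{rich} gives an $\eps_0$-rich set
$Y_0\subseteq GU$. Its elements have excess at most $(K_1+1)\log L$. Case (2)
then gives $\eps_j$-rich sets
\[ Y_j\subseteq G\,(TY_{j-1}+1),\qquad1\le j\le J. \]
We have $T=3^i$ with $i\ge\frac12\log_3 L-1$, and $0.03/\log3>0.027$. So by
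\eqref{exrules}, for $q\in G$ and large $L$,
\[ \ex(q(Ty+1))\le\ex(y)+\delta\log L+1-0.06\,i\le\ex(y)-\tfrac1{40}\log L. \]
Hence every element of $Y_J$ has excess at most $-(K_2+1)\log L$.

The set $Y_J$ lies in $[e^{20L},e^{(103+3J)L}]$ and has mass at least
$L^{3/2-\xi}\ge1$. So for some $k$ with $\log k=\log L+O(1)$, it has density at
least $k^{-2}$ in $I_k$. Therefore
\[ \lo_{k^{-2}}(k)\le\lambda(k+1)-(K_2+1)\log L, \]
which contradicts \eqref{floor} for large $L$.
\end{proof}

\begin{proof}[Proofs of Theorem~\ref{second} and Corollary~\ref{both}]
Take $c=\delta/2$. For large $L$ and $n\in[e^L,e^{2L}]$ we have
$c\log\log n\le\delta\log L$. So Theorem~\ref{second} follows by summing the
bound of Proposition~\ref{few} over $L=2^{-j}\log X$, $j\ge1$.

Suppose that $k$ is large and $\gamma(k)<(c/2)\log k$. Then at least half of the
$n\in I_k$ have $\ex(n)\le c\log\log n$, and these $n$ have mass at least $1/4$.
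By Theorem~\ref{second}, this happens for only $O(K^{1-c})$ values $k\le K$.
This gives the lower bound in Corollary~\ref{both}, with $c'=c/2$. The
asymptotic formula follows from Theorem~\ref{conc} on letting $\eps$ tend to
zero sufficiently slowly.
\end{proof}

\appendix

\section{Comparison to addition chains}\label{chains}

Let $\ell(n)$ be the least number of additions needed to reach $n$ from $1$ when
earlier results may be reused freely. Erd\H{o}s \cite{Erdos} proved that
\[ \ell(n)=\log_2 n+(1+o(1))\frac{\log n}{\log\log n} \]
for almost all $n$, and asked for an asymptotic distribution function. De
Koninck, Doyon and Verreault \cite{DDV} have recently estimated the lower tail
of the distribution. The next theorem does not produce a limit law, but it
bounds the scale on which one could exist.

\begin{thm}
Let $\mu^\ell(k)$ be the lower median of $\ell$ on $I_k$. For large $K$,
\[ \frac1K\sum_{k=1}^K\frac1{2^k}\sum_{n\in I_k}|\ell(n)-\mu^\ell(k)|
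\ll\frac{\log K}{\log\log K}. \]
\end{thm}

\begin{proof}
Put $\eta=1/K$ and $h=\lceil32\log_2 K\rceil$. Take $m=1$, $\kappa=1/16$ and
$E=\emptyset$, and let $p,q,r$ satisfy \eqref{ranges}. Then $pq$ and $r$ are
both less than $2^{2h+3}$.

We extend a chain for $a$ to one for $pqa+r$ by Brauer's method \cite{Brauer}.
Let $s=\lfloor\frac12\log_2 h\rfloor$. First compute $j$ and $ja$ for all
$1\le j<2^s$, using at most $2^{s+1}$ additions. Then expand $pq$ and $r$ in
base $2^s$ and apply Horner's rule to both at once. Each digit position needs
$s$ doublings and at most two further additions. Hence
\[ \ell(pqa+r)-\ell(a)\le2^{s+1}+(s+2)\Bigl\lceil\frac{2h+3}s\Bigr\rceil
=2h+O\Bigl(\frac h{\log h}\Bigr). \]

Apply Corollary~\ref{transfer} and Lemma~\ref{telescope} with $F=\ell$ and
$d=2h$. Since $k\le\ell(n)\le2k$ on $I_k$, we obtain
\[ \sum_{k=1}^K\wid_\eta(k)
\le\Bigl(2h+O\Bigl(\frac h{\log h}\Bigr)\Bigr)K+O(h^2)-2hK
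\ll\frac{K\log K}{\log\log K}. \]
The mean of $|\ell(n)-\mu^\ell(k)|$ on $I_k$ is at most
$\wid_\eta(k)+2\eta k$, and the theorem follows.
\end{proof}

\end{document}
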